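# Homology of longer flag Hilbert schemes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the varieties $\mathrm{Hilb}^{\mathfrak n}(0)$ of flags of ideals of prescribed colengths in $\mathbb C[[x,y]]$. For flags of at most six ideals of consecutive colengths, we prove that the integral homology is free and concentrated in even degrees, and we compute the generating functions of the Poincaré polynomials. This was known for at most three ideals. The vanishing does not extend to all flags: $\mathrm{Hilb}^{54,64}(0)$ has odd homology, hence no affine paving, and the same is true whenever $\mathfrak n$ has two entries $n\ge 66$ and $m\geq n+10$. For every fixed sequence of gaps between the colengths, however, the motivic generating function is a rational function times Göttsche's product.

**Keywords.** Hilbert scheme, flags of ideals, homology, affine paving, generating function.

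## Introduction

Much of the topology of the Hilbert schemes of points of a smooth surface is governed by the punctual Hilbert scheme $\mathrm{Hilb}^n(0)$, the projective variety of ideals of colength $n$ in $R=\mathbb C[[x,y]]$. Ellingsrud and Strømme [ES1] paved it by affine spaces. Writing $P_q(X)=\sum_i \operatorname{rank}H_{2i}(X)\,q^i$, their result takes the form of Göttsche's product [Gö]:
$$\sum_{n\ge0}P_q(\mathrm{Hilb}^n(0))\,z^n=G:=\prod_{j\ge1}\frac1{1-q^{j-1}z^j}.$$

Hilbert schemes of different colengths are linked by the flag Hilbert schemes. For $\mathfrak n=(n_0<\dots<n_s)$, let $\mathrm{Hilb}^{\mathfrak n}(0)$ be the variety of flags of ideals $I_0\supset\dots\supset I_s$ of $R$ with $\dim R/I_i=n_i$. Cheah [Ch] paved $\mathrm{Hilb}^{n,n+1}(0)$. Boccalini [Bo] paved $\mathrm{Hilb}^{n,n+2}(0)$ and $\mathrm{Hilb}^{n,n+1,n+2}(0)$. He showed that the generating function of the latter is $F_2G$, where
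$$F_2=\frac{1+q}{(1-w)(1-w^2)},\qquad w=qz.$$
He also found that attracting sets become singular from four ideals on, and left the existence of pavings for longer flags open [Bo, §3.3].

More recently, Fasola, Graffeo, Lewański and Ricolfi [FGLR] computed the motivic classes of $\mathrm{Hilb}^{2,n}(0)$ and $\mathrm{Hilb}^{3,n}(0)$. For arbitrary fixed gaps they proved that the series of Euler characteristics is a rational function times Euler's product, and they asked for a motivic refinement.

Our first result computes the homology in the next three cases.

**Theorem A.** *For $k\le5$ and all $n\geq0$, the integral homology of $\mathrm{Hilb}^{n,n+1,\dots,n+k}(0)$ is free and vanishes in odd degrees. For $k=3,4,5$ we have $\sum_nP_q(\mathrm{Hilb}^{n,\dots,n+k}(0))z^n=F_kG$, where*
$$F_3=F_2\,(1+q\sigma),\qquad F_4=F_2\Big(q\sigma+q^2\sigma^2+\theta\,\frac{1+(q-1)w^2-w^3}{1-w^2}\Big),$$
$$F_5=F_2\Big(q(1+2q+2q^2)\sigma+q^2\sigma^2+q^3\sigma^3+\frac{\theta\sigma C}{1-w^2}+\frac{q(1+q)w\sigma(q-w^4)(q\sigma+\theta w^3)}{1-w^4}\Big).$$
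*Here $\sigma=1/(1-w)$, $\theta=(1+q+q^2)/(1-w^3)$, and*
$$C=(1+q)(1-w)+(2q^2-1)w^2-q(1+q)w^3+(1-q^2)w^4-qw^5+q(1+q)w^6 .$$

One would like every $\mathrm{Hilb}^{\mathfrak n}(0)$ to have an affine paving. This is false, even for flags of two ideals.

**Theorem B.** *Suppose that $\mathfrak n$ has two entries $n$ and $m\ge n+10$, with $n=54$ or $n\ge66$. Then $\mathrm{Hilb}^{\mathfrak n}(0)$ has nonzero rational homology in some odd degree, so it has no affine paving. In particular this applies to $\mathrm{Hilb}^{n,\dots,n+k}(0)$ when $k\ge10$ and $n+k\ge76$, and to $\mathrm{Hilb}^{1,2,\dots,m}(0)$ when $m\ge64$.*

The shape of the generating function does survive for all flags. Let $\mathcal M$ be the Grothendieck ring of complex varieties with $q=[\mathbb A^1]$ and all $q^j-1$, $j\geq1$, inverted.

**Theorem C.** *For all $0<d_1<\dots<d_s=k$ there is a polynomial $N\in\mathcal M[z]$ of degree at most $\binom k2$ such that*
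$$\sum_{n\ge0}\big[\mathrm{Hilb}^{n,n+d_1,\dots,n+d_s}(0)\big]z^n=\frac{N(z)}{(1-qz)(1-q^2z^2)\cdots(1-q^kz^k)}\;G.$$

Passing to Hodge–Deligne polynomials and then to Euler characteristics recovers [FGLR, Theorem B], with the degree bound $\binom k2$ in place of $\frac54k^2-2k+1$.

For consecutive colengths two questions remain open. We do not decide whether odd homology occurs for $6\le k\le9$. We also do not decide whether pavings exist for all $n$ when $3\le k\le 9$, since the proof of Theorem A does not construct one.

Section 1 collects the topological tools. In Section 2 we pave certain subvarieties of flag Hilbert schemes and find generators of their cohomology. In Section 3 we prove the first part of Theorem A, by repeatedly trading an ideal at the bottom of a flag for one at the top. In Section 4 we prove Theorem B by exhibiting a cycle of rational curves fixed by a torus. Section 5 contains the proof of Theorem C and the formulas of Theorem A.

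## 1. Fundamental facts

Varieties are complex, reduced and quasi-projective, and may be reducible. Coefficients are integral unless stated otherwise. We write $\mathfrak m=(x,y)$, and $\mathbb P(E)$ is the space of lines in $E$.

### 1.1 Even varieties

**Definition 1.1.** A variety $X$ is *even* if $H^*_c(X)$ is free and vanishes in odd degrees.

For projective $X$ this is equivalent to the same condition on homology. The next lemma follows from the long exact sequence of a closed subset, the Leray spectral sequence and the projective bundle formula.

**Lemma 1.2.** *Let $Y\subset X$ be closed, with complement $U$.*

1. *If $Y$ and $U$ are even, then $X$ is even and $H_c^*(X)\to H_c^*(Y)$ is onto. In particular a variety with an affine paving is even.*
2. *If $X$ is even and $H_c^*(X)\to H_c^*(Y)$ is onto, then $U$ is even.*
3. *A locally trivial $\mathbb A^d$-bundle is even if and only if its base is. The projectivization of a vector bundle on an even variety is even.*

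### 1.2 Torus actions

**Lemma 1.3.** *Let $\mathbb T=\mathbb C^*$ act on a projective variety $X$ with $H^{\rm odd}(X,\mathbb Q)=0$. Then $H^{\rm odd}(X^{\mathbb T},\mathbb Q)=0$. If $X^{\mathbb T}$ is finite, then $H^{2i}(X,\mathbb Q)$ has Hodge type $(i,i)$, so $P_q(X)$ is the Hodge–Deligne polynomial of $X$.*

*Proof.* The spectral sequence of the Borel construction degenerates for parity reasons. So $H^*_{\mathbb T}(X,\mathbb Q)$ is free over $H_{\mathbb T}^*(\mathrm{pt},\mathbb Q)=\mathbb Q[t]$, lies in even degrees, and surjects onto $H^*(X,\mathbb Q)$. By the localization theorem [GKM, §6], the restriction map to $H^*(X^{\mathbb T},\mathbb Q)[t]$ becomes an isomorphism after inverting $t$. This proves the first claim. By freeness the restriction map is injective. The second claim follows because both maps are morphisms of mixed Hodge structures. ∎

### 1.3 Generators and socles

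Let $K$ be a family of ideals of colength $r$ parametrized by a variety $Z$. Let $\mathrm{Down}(K)\to Z$ parametrize the ideals $K'\subset K$ of colength $r+1$. Let $\mathrm{Up}(K)\to Z$ parametrize the ideals $K'\supset K$ of colength $r-1$. The fibres are $\mathbb P((K/\mathfrak mK)^\vee)$ and $\mathbb P(\operatorname{soc}R/K)$ respectively.

The following is a topological version of Jiang's projectivization formula [Ji]. As in [Ji] we use Cayley's trick. We include a proof because we need an arbitrary base.

**Lemma 1.4.** *We have $\dim K/\mathfrak mK=1+\dim\operatorname{soc}R/K$, and*
$$H^i_c(\mathrm{Down}(K))\cong H^i_c(Z)\oplus H^{i-2}_c(\mathrm{Up}(K)).$$
*Hence $\mathrm{Down}(K)$ is even if and only if $Z$ and $\mathrm{Up}(K)$ are.*

*Proof.* The case $r=0$ is clear, so let $r\geq1$. Consider the vector bundle $O=R/K$ on $Z$. Let $E$ be the kernel of the surjection $O^2\oplus\mathbb C\to O$, $(f,g,c)\mapsto xf+yg+c$. It has rank $r+1$. The map $\alpha\colon O\to E$, $f\mapsto(yf,-xf,0)$, has fibrewise kernel $\operatorname{soc}R/K$. Lifting $f,g$ to $R$ and forming $xf+yg+c$ identifies its fibrewise cokernel with $K/\mathfrak mK$. This gives the first claim.

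Now let $W$ be a vector bundle of rank $e$ on a variety $B$, and let $s\colon W\to L$ be a map to a line bundle, with zero locus $B_0$. Let $\mathcal H\subset\mathbb P(W)$ be the set of lines killed by $s$. We claim that
$$H^i_c(\mathcal H)\cong H_c^{i-2e+2}(B_0)\oplus\bigoplus_{j=0}^{e-2}H_c^{i-2j}(B).\tag{1}$$
Write $\pi$ for the projections to $B$, and put $h=c_1(\mathcal O(1))$. The powers of $h$ define a morphism $\bigoplus_{j=0}^{e-2}\mathbb Z_B[-2j]\to R\pi_*\mathbb Z_{\mathcal H}$. The fibres of $\mathcal H$ are $\mathbb P^{e-1}$ over $B_0$ and $\mathbb P^{e-2}$ elsewhere, so its cone is $\mathbb Z_{B_0}[2-2e]$. The pullback by $s$ of the Thom class of $\mathcal O(1)\otimes L$ gives a morphism
$$R\pi_*\mathbb Z_{\mathcal H}\to R\pi_*\mathbb Z_{\mathbb P(W)}[2]=\bigoplus_{j=0}^{e-1}\mathbb Z_B[2-2j]$$
sending $h^j$ to $h^{j+1}+c_1(L)h^j$. After dropping the summand $j=0$ of the target, the composite of these two morphisms is unitriangular. So the first morphism splits, which proves (1).

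Apply (1) to the two projections of
$$\mathcal H=\{(\eta,\xi)\in\mathbb P(O)\times_Z\mathbb P(E^\vee):\xi(\alpha\eta)=0\}.$$
The loci $B_0$ are $\mathrm{Up}(K)$ and $\mathrm{Down}(K)$. Let $q$ denote the shift of degrees by $2$, and put $[j]=1+\dots+q^{j-1}$. We get
$$[r]^2H_c^*(Z)\oplus q^rH_c^*(\mathrm{Up}(K))\cong[r-1][r+1]H_c^*(Z)\oplus q^{r-1}H_c^*(\mathrm{Down}(K)).$$
Since $[r]^2=[r-1][r+1]+q^{r-1}$, the lemma follows by cancellation of finitely generated abelian groups. ∎

## 2. Flags with prescribed multiplication

In this section we construct the even varieties from which the induction of Section 3 starts. They are fixed loci of finite groups on ordinary punctual Hilbert schemes. The construction is a two-variable version of the one used for parabolic flag Hilbert schemes in [CGM, §4.1], which goes back to Biswas and Okounkov.

### 2.1 Invariant ideals

Let $\Gamma$ be a finite group of diagonal matrices acting on $S=\mathbb C[[X,Y]]$. Let $\rho$ be a representation of $\Gamma$ of dimension $\nu$. Denote by $F_\rho$ the variety of $\Gamma$-invariant ideals $\mathcal I\subset S$ with $S/\mathcal I\cong\rho$.

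**Lemma 2.1.** *The variety $F_\rho$ has an affine paving. Its cohomology ring is generated by the Chern classes of the isotypic summands of the bundle $S/\mathcal I$.*

*Proof.* We run the arguments of [ES1], [ES2] and [Be] equivariantly. Let $F$ be the union of the components of $\mathrm{Hilb}^\nu(\mathbb P^2)^\Gamma$ that meet $F_\rho$. It is smooth and projective. Take a generic one-parameter subgroup of the diagonal torus for which the origin of $\mathbb P^2$ is repelling. The Białynicki-Birula cells [BB] pave $F$. A subscheme is supported at the origin if and only if its limit is, so $F_\rho$ is a closed union of cells. Thus $F_\rho$ is paved and $H^*(F)\to H^*(F_\rho)$ is onto.

For $\mathcal I,\mathcal I'\in F$, Serre duality gives $\operatorname{Ext}^2(\mathcal I,\mathcal I')=0$. Also $\operatorname{Hom}(\mathcal I,\mathcal I')$ is $\mathbb C$ if $\mathcal I=\mathcal I'$ and zero otherwise. All points of $F$ have the same class in $K_\Gamma(\mathbb P^2)$, because this class is locally constant and is determined by $\rho$ on $F_\rho$. So the invariant Euler characteristic $\chi(\mathcal I,\mathcal I')^\Gamma$ is a constant, say $1-d$. Since $T_{\mathcal I}F=\operatorname{Ext}^1(\mathcal I,\mathcal I)^\Gamma$, the variety $F$ has pure dimension $d$. If $d=0$, then $\operatorname{Hom}(\mathcal I,\mathcal I')$ is always nonzero, and $F$ is a point.

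Suppose $d>0$. On $F\times F$, represent $R\operatorname{Hom}(\mathcal I,\mathcal I')^\Gamma$ by a map of vector bundles $K^0\to K^1$. This map fails to be injective exactly on the diagonal $\Delta$, where its kernel is a line. Its normal derivative there is the Kodaira–Spencer isomorphism, so the degeneracy scheme is reduced. The Porteous formula [Fu, §14.4] gives $[\Delta]=c_d(K^1-K^0)$.

By the equivariant projective bundle formula for $F\times\mathbb P^2$, the class $K^1-K^0$ is an integral combination of classes $E^\vee\boxtimes E'$. Here $E,E'$ are trivial bundles or isotypic summands of the tautological bundles $\mathcal O(j)^{[\nu]}$. Hence $[\Delta]=\sum a_i\times b_i$, where $a_i,b_i$ are integral polynomials in the Chern classes of these summands. Every $c\in H^*(F)$ then equals $\sum(\int_Fca_i)\,b_i$. Finally, on $F_\rho$ each $\mathcal O(j)^{[\nu]}$ is isomorphic to $S/\mathcal I$ up to a character of $\Gamma$. ∎

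### 2.2 The varieties $Y_n(f,g)$

**Definition 2.2.** A pair of weakly increasing maps $f,g\colon\{0,\dots,k\}\to\{0,\dots,k\}$ is *admissible* if $f(i),g(i)\ge i$ for all $i$ and $f(g(0))=g(f(0))=k$. For such a pair put
$$Y_n(f,g)=\{I_\bullet\in\mathrm{Hilb}^{n,\dots,n+k}(0):\ xI_i\subset I_{f(i)},\ \ yI_i\subset I_{g(i)}\ \text{ for all } i\}.$$

**Proposition 2.3.** *The variety $Y_n(f,g)$ has an affine paving. Its cohomology ring is generated by the Chern classes of the bundles $R/I_i$.*

*Proof.* Take $\Gamma=\mu_{k+1}\times\mu_{k+1}$, $x=X^{k+1}$ and $y=Y^{k+1}$. The invariant ideals of $S$ are the sums
$$\bigoplus_{0\le a,b\le k}X^{k-a}Y^{k-b}I_{a,b},$$
where the $I_{a,b}$ are ideals of $R$ that decrease weakly in $a$ and in $b$ and satisfy
$$xI_{0,b}\subset I_{k,b},\qquad yI_{a,0}\subset I_{a,k}.\tag2$$
Choosing $\rho$ amounts to choosing the colengths of the $I_{a,b}$. We prescribe the colength $n+c(a,b)$, where
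$$c(a,b)=\max\big(\min(a,f(b)),\ \min(b,g(a))\big).$$
The function $c$ is weakly increasing in both variables, and $c(j,j)=j$. Put $I_j=I_{j,j}$.

We claim that $I_{a,b}=I_{c(a,b)}$. By symmetry assume $a\ge b$. Then $j=c(a,b)=\min(a,f(b))$ satisfies $b\le j\le a$ and $c(j,b)=j$. So the three ideals $I_{a,b}\subset I_{j,b}\supset I_{j,j}$ have the same colength, and they coincide.

The conditions (2) now read $xI_{\min(b,g(0))}\subset I_{f(b)}$ and $yI_{\min(a,f(0))}\subset I_{g(a)}$. Since $f(g(0))=g(f(0))=k$, they are equivalent to those defining $Y_n(f,g)$. So $Y_n(f,g)\cong F_\rho$, and the isotypic summands are the $R/I_i$. Apply Lemma 2.1. ∎

**Corollary 2.4.** *If $(f,g)$ and $(f,g')$ are admissible and $g'\ge g$, then $Y_n(f,g)\setminus Y_n(f,g')$ is even.*

*Proof.* The bundles $R/I_i$ are defined on the larger variety, so restriction in cohomology is onto. Apply Lemma 1.2(2). ∎

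## 3. Flags of at most six ideals

To apply Lemma 1.4 repeatedly we need more general configurations than flags. We index them by posets.

### 3.1 Hilbert schemes of a poset

**Definition 3.1.** Let $P$ be a finite poset. A *$P$-structure* on an $R$-module $M$ of length $|P|$ is a family of submodules $(M_p)_{p\in P}$ such that $M_p=\langle e_r:r\ge p\rangle$ for some basis $(e_p)$ of $M$. Let $Y_n(P)$ be the variety of pairs of ideals $I\supset J$ with $\dim R/I=n$, together with a $P$-structure on $I/J$. We call $P$ *even* if $Y_n(P)$ is even for all $n$.

Note that $\mathfrak m e_p\subset\langle e_r:r>p\rangle$. We write $k$ for the chain with $k$ elements, so that $Y_n(k)=\mathrm{Hilb}^{n,\dots,n+k}(0)$. We write $P+Q$ for the disjoint union. Placing all of $P$ below all of $Q$ gives the poset $P*Q$. Put $V=1*(1+1)$ and $\Lambda=(1+1)*1$.

**Lemma 3.2.** *The posets $1$, $1+1$, $1+1+1$, $2$, $2+1$, $V$, $2+1+1$ and $V+1$ are even.*

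*Proof.* Each of them is isomorphic to $\{1,\dots,k\}$, ordered so that $r$ lies above $p$ if and only if $r>f(p-1)$, with $(f,f)$ admissible. For the antichains take $f\equiv k$. For the other five take $(f(0),\dots,f(k))$ to be, respectively,
$$(1,2,2),\quad(2,3,3,3),\quad(1,3,3,3),\quad(3,4,4,4,4),\quad(2,4,4,4,4).$$
Setting $I_i/J=\langle e_{i+1},\dots,e_k\rangle$ defines a map $Y_n(P)\to Y_n(f,f)$. Conversely, every basis adapted to a flag of $Y_n(f,f)$ defines a $P$-structure. So the map is a locally trivial bundle with fibre $B/B_P$. Here $B$ is the Borel subgroup of $\mathrm{GL}_k$ fixing the flag, and $B_P$ is the stabilizer of a $P$-structure. Since $B_P$ contains the diagonal torus, the fibre is a homogeneous space of a unipotent group, hence an affine space. We conclude by Proposition 2.3 and Lemma 1.2(3). ∎

A point of $Y_n(2+2)$ gives a decomposition $I/J=M\oplus N$ into modules of length two, with simple submodules $M_2\subset M$ and $N_2\subset N$. Let $Y^0_n$ be the closed subset where $\mathfrak mN=0$.

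**Lemma 3.3.** *The poset $2+2$ is even, and $H_c^*(Y_n(2+2))\to H^*_c(Y_n^0)$ is onto.*

*Proof.* The variety $Y_n(2+1+1)$ is an $\mathbb A^1$-bundle over $Y_n^0$, so $Y_n^0$ is even. By Lemma 1.2(1) it suffices to show that the complement is even. The linear form annihilating $N$ defines a $\mathrm{GL}_2$-equivariant map from the complement to $\mathbb P^1$. This map is trivial over $\mathbb A^1\subset\mathbb P^1$. So it suffices to treat the fibre $U=\{xN=0,\ yN\ne0\}$.

Take $f=(3,4,4,4,4)$, $g=(2,2,4,4,4)$ and $g'=(2,3,4,4,4)$. The flag
$$M\oplus N\supset M_2\oplus N\supset M_2\oplus N_2\supset M_2\supset0$$
defines a map $U\to Y_n(f,g)\setminus Y_n(f,g')$, whose target is even by Corollary 2.4.

Fix a point $I_\bullet$ of the target and put $E_i=I_i/I_4$. It determines the two distinct lines $M_2=E_3$ and $N_2=yE_1$ of $E_2$. The module $N$ can be any plane between $N_2$ and $E_1$ other than $E_2$. The module $M$ can be any plane other than $E_2$ between $E_3$ and the three-dimensional space $\{e\in E_0:ye\in E_3\}$. So the map is an $\mathbb A^2$-bundle, and $U$ is even. ∎

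### 3.2 Moving an ideal from the bottom to the top

Fix posets $P$ and $Q$. At a point of $Y_n(P+Q)$ write $I/J=M\oplus N$, with $M$ of type $P$ and $N$ of type $Q$. Define ideals $L$ and $K$ by $L/J=M$ and $K/J=N$. We have two closed subsets:

- $\mathrm{Top}(P,Q)=\{K'\supset J\}\subset\mathrm{Down}(K)$, parametrizing the submodules $H\subset N$ of codimension one;
- $\mathrm{Soc}(P,Q)=\{K'\subset I\}\subset\mathrm{Up}(K)$, parametrizing the simple submodules of $M\cong I/K$.

**Lemma 3.4.** *With the convention $Y_{-1}=\emptyset$, we have*
$$\mathrm{Down}(K)\setminus\mathrm{Top}(P,Q)\cong Y_n((P*1)+Q),\qquad \mathrm{Up}(K)\setminus\mathrm{Soc}(P,Q)\cong Y_{n-1}(P+(1*Q)).$$

*Proof.* Let $K'\in\mathrm{Down}(K)$ not contain $J$, and put $J'=J\cap K'$. Then $I/J'=L/J'\oplus K'/J'$. The first summand is an extension of $M$ by the line $J/J'$, so it has a $(P*1)$-structure. The second is isomorphic to $N$. The inverse map recovers $J$ from this line and sets $K=K'+J$.

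Let $K'\in\mathrm{Up}(K)$ not lie in $I$, and put $I'=I+K'$. Then $I'/J=M\oplus K'/J$. The second summand contains $N$ with codimension one, so it has a $(1*Q)$-structure. The inverse map sets $I/J=M\oplus N$. ∎

We now describe the closed subsets in the cases that we need. In each decomposition, the pieces are the differences of a filtration by closed subsets.

**(a)** Let $P=a$ be a chain, so that $M=M_1\supset\dots\supset M_a\supset M_{a+1}=0$. A simple submodule $s$ satisfies $M_i=s\oplus M_{i+1}$ for exactly one $i$. Therefore
$$\mathrm{Soc}(a,Q)=\bigsqcup_{i=1}^aY_n(P_i+Q),$$
where $P_i$ is a chain of $i-1$ elements placed below the disjoint union of a point and a chain of $a-i$ elements. For $a=2$ the $P_i$ are $1+1$ and $2$. For $a=3$ they are $2+1$, $V$ and $3$. For $a=4$ they are $3+1$, $1*(2+1)$, $1*V$ and $4$.

**(b)** We have $\mathrm{Top}(P,\emptyset)=\emptyset$, $\mathrm{Top}(P,1)=Y_n(P+1)$ and $\mathrm{Top}(P,2)=Y_n(P+2)\sqcup Y_n(P+1+1)$. Both $\mathrm{Top}(P,1+1)$ and $\mathrm{Soc}(1+1,Q)$ are $\mathbb P^1$-bundles over their bases.

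**(c)** For $\mathrm{Top}(\emptyset,V)$, let $N_2,N_3$ be the two marked lines of $N$. The locus $H=N_2+N_3$ is $Y_n(V)$. The locus where $N_3\subset H$ and $N_2\not\subset H$ is $Y_n(2+1)$. Where $N_3\not\subset H$, the decomposition $N=H\oplus N_3$ and the line $H\cap(N_2+N_3)$ define a point of $Y_n(2+1)$. The choice of $N_2$ makes this last locus an $\mathbb A^1$-bundle over $Y_n(2+1)$.

**(d)** For $\mathrm{Top}(\emptyset,2+1)$, let $N_2$ be the marked line in the summand of length two. The locus $H\supset N_2$ is a $\mathbb P^1$-bundle over $Y_n(2+1)$. On its complement $\mathfrak mN\subset H\cap N_2=0$. So the complement is an $\mathbb A^2$-bundle over the locus $\{\mathfrak mN=0\}\subset Y_n(2+1)$, over which $Y_n(1+1+1)$ is an $\mathbb A^1$-bundle.

**Lemma 3.5.** *The posets $1*V$ and $1*(2+1)$ are even.*

*Proof.* Take $P=\emptyset$, and $Q=V$ or $2+1$. By (c), (d) and Lemma 3.2, both $\mathrm{Top}(\emptyset,Q)$ and $Y_n(1+Q)$ are even. Hence $\mathrm{Down}(K)$ is even. By Lemma 1.4 so is $\mathrm{Up}(K)=Y_{n-1}(1*Q)$. ∎

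**Lemma 3.6.** *The poset $3+2$ is even.*

*Proof.* Take $P=Q=2$ and $Z=Y_n(2+2)$, and argue by induction on $n$. The pieces of $\mathrm{Up}(K)$ are $Z$, $Y_n(1+1+2)$ and $Y_{n-1}(2+3)$. All are even, so $\mathrm{Down}(K)$ is even. By Lemmas 3.4 and 1.2(2), it remains to show that restriction from $\mathrm{Down}(K)$ to $T=\mathrm{Top}(2,2)$ is onto.

The proper map $\pi\colon\mathrm{Down}(K)\to Z$ has a section $\tau$ with image in $T$, given by $H=N_2$. The classes $\pi^*c$, for $c\in H^*_c(Z)$, restrict onto $H^*_c(\tau(Z))$. So it suffices to reach the kernel of $H_c^*(T)\to H^*_c(\tau(Z))$, which is $H^*_c(T\setminus\tau(Z))$.

The set $T\setminus\tau(Z)$ lies over $Y^0_n$, where $T$ restricts to a $\mathbb P^1$-bundle $T^0$. So this kernel restricts isomorphically onto the kernel of $H_c^*(T^0)\to H_c^*(\tau(Y_n^0))$. Put $h=c_1(K/K')$ and $\zeta=h-\pi^*\tau^*h$. By the projective bundle formula, the latter kernel is $\zeta\cdot\pi^*H_c^*(Y_n^0)$. The classes $\zeta\cdot\pi^*c$ are defined on $\mathrm{Down}(K)$ and vanish on $\tau(Z)$. By Lemma 3.3 they fill the kernel. ∎

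**Proposition 3.7.** *The chains with at most five elements are even.*

*Proof.* Suppose that $|Q|\le1$ and that $P+Q$, $\mathrm{Soc}(P,Q)$ and $P+(1*Q)$ are even. By Lemmas 3.4 and 1.4, $\mathrm{Down}(K)$ is even. The subset $\mathrm{Top}(P,Q)$ is empty or is a section of a proper map, so restriction to it is onto. Hence $(P*1)+Q$ is even.

Apply this to the rows of the following table, in order. Each input comes from an earlier row or from Lemmas 3.2, 3.3, 3.5 and 3.6.

| $(P,Q)$ | pieces of $\mathrm{Soc}(P,Q)$ | $P+(1*Q)$ | conclusion |
|---|---|---|---|
| $(2,\emptyset)$ | $2,\ \ 1+1$ | $2+1$ | $3$ |
| $(2,1)$ | $2+1,\ \ 1+1+1$ | $2+2$ | $3+1$ |
| $(3,\emptyset)$ | $3,\ \ V,\ \ 2+1$ | $3+1$ | $4$ |
| $(3,1)$ | $3+1,\ \ V+1,\ \ 2+1+1$ | $3+2$ | $4+1$ |
| $(4,\emptyset)$ | $4,\ \ 1*V,\ \ 1*(2+1),\ \ 3+1$ | $4+1$ | $5$ |

This proves the proposition, and with it the first assertion of Theorem A. ∎

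## 4. Longer flags have odd homology

Grade $R$ by $\deg x=4$ and $\deg y=5$, and let $\mathbb T$ act accordingly. The fixed points of $\mathrm{Hilb}^{\mathfrak n}(0)$ are the flags of homogeneous ideals. Prescribing their Hilbert functions defines an open and closed subset of the fixed locus. By Lemma 1.3, it is enough to find one such subset with $H^1(-,\mathbb Q)\ne0$. These subsets are incidence varieties of linear subspaces, like the fixed loci of Quot schemes studied in [Sch].

### 4.1 A cycle of rational curves in $\mathrm{Hilb}^{54,64}(0)$

Put $u=x^5$ and $v=y^4$, and let $W_j$ be the space of binary forms of degree $j$ in $u,v$. Let $F$ be the variety of pairs of homogeneous ideals $I\supset J$ that vanish in degrees $d\le37$, contain $R_d$ for $d\in\{47,51,52,54\}$ and for $d\ge56$, and otherwise have the following dimensions.

| $d$ | 38 | 39 | 40 | 41 | 42 | 43 | 44 |
|---|---|---|---|---|---|---|---|
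| $R_d$ | $x^2y^2W_1$ | $xy^3W_1$ | $W_2$ | $x^4yW_1$ | $x^3y^2W_1$ | $x^2y^3W_1$ | $xW_2$ |
| $\dim I_d$ | 1 | 1 | 1 | 1 | 1 | 2 | 1 |
| $\dim J_d$ | 1 | 0 | 0 | 0 | 1 | 1 | 1 |

| $d$ | 45 | 46 | 48 | 49 | 50 | 53 | 55 |
|---|---|---|---|---|---|---|---|
| $R_d$ | $yW_2$ | $x^4y^2W_1$ | $x^2W_2$ | $xyW_2$ | $y^2W_2$ | $x^2yW_2$ | $y^3W_2$ |
| $\dim I_d$ | 2 | 1 | 3 | 3 | 3 | 3 | 3 |
| $\dim J_d$ | 1 | 1 | 2 | 2 | 2 | 2 | 2 |

There are $44$ monomials of degree at most $37$. So $I$ has colength $54$ and $J$ has colength $64$.

**Proposition 4.1.** $H^1(F,\mathbb Q)\neq0$.

*Proof.* We go through the inclusions $xI_d\subset I_{d+4}$ and $yI_d\subset I_{d+5}$, and the same inclusions for $J$. Forms are taken up to scalars.

Write $I_{38}=\langle x^2y^2\ell\rangle$ and $I_{39}=\langle xy^3\ell'\rangle$, with $\ell,\ell'\in\mathbb P(W_1)$. The inclusions into degrees $42$, $44$ and $46$ force
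$$I_{42}=\langle x^3y^2\ell\rangle,\quad I_{46}=\langle x^4y^2\ell\rangle,\quad I_{41}=\langle x^4y\ell\rangle,\quad I_{44}=\langle xv\ell'\rangle,\quad I_{40}=\langle v\ell'\rangle.$$
The only other condition on $I$ is that $I_{45}=yH$, for a plane $H\subset W_2$ containing $u\ell$ and $v\ell'$.

The ideal $J$ agrees with $I$ in degrees $38,42,44,46$, and $J_{43}=yJ_{38}=\langle x^2y^3\ell\rangle$. Next, $J_{55}=xR_{51}=y^3uW_1$. This forces $J_{50}=y^2uW_1$, which contains $xJ_{46}$. It follows that $J_{45}=\langle yu\ell''\rangle$ for some $\ell''\in\mathbb P(W_1)$ with $u\ell''\in H$. The inclusions into degree $53$ force
$$J_{48}=x^2H',\qquad J_{49}=xyH',\qquad J_{53}=x^2yH'$$
for a single plane $H'\subset W_2$. The inclusions into degrees $48$ and $49$ say that $H'$ contains $v\ell$, $v\ell'$ and $u\ell''$. There are no further conditions, so
$$F\cong\{(\ell,\ell',\ell'',H,H'):\ \ u\ell,\,u\ell'',\,v\ell'\in H,\quad v\ell,\,v\ell',\,u\ell''\in H'\}.$$

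A plane $H$ exists if and only if $\ell=\ell''$ or $\ell'=u$. A plane $H'$ exists if and only if $\ell=\ell'$ or $\ell''=v$. The image $\Sigma$ of $F$ in $(\mathbb P^1)^3$ is therefore the union of the four rational curves
$$\{(t,t,t)\},\qquad\{(v,t,v)\},\qquad\{(t,u,v)\},\qquad\{(u,u,t)\}.$$
In this cyclic order, consecutive curves meet in one point and opposite curves are disjoint. So $H^1(\Sigma,\mathbb Q)=\mathbb Q$. The fibres of the proper map $F\to\Sigma$ are points or projective lines, hence connected. By the Leray spectral sequence, $H^1(\Sigma,\mathbb Q)$ injects into $H^1(F,\mathbb Q)$. ∎

### 4.2 Proof of Theorem B

**Step 1: $\mathfrak n=(54,64+t)$.** The description above shows that $J+(x)=(x,y^{12})$ at every point of $F$. So $J\cap(x,y^{12+t})$ has colength $64+t$. Its Hilbert function is constant on $F$ and agrees with that of $J$ below degree $60$. We obtain a map from $F$ to the variety $F'$ of homogeneous pairs with the new Hilbert functions. Adding $R_{\ge60}$ to the second ideal is a left inverse. Hence $H^1(F',\mathbb Q)\ne0$.

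**Step 2: $\mathfrak n=(n,m)$ with $n\ge66$ and $m\ge n+10$.** Send $(I,J)\in F$ to
$$\big(xI+(y^{n-54}),\ \ xJ+(y^{m-64})\big).$$
Each entry has the form $xA+(y^a)$ with $a\ge12$, and $A$ contains $R_d$ for $d=5a-13,\ 5a-9,\ 5a-4,\ 5a$. So $xA+(y^a)$ has colength $a+\dim R/A$. It contains $R_{5a-9}$ and $R_{5a}$, and has codimension one in degree $5a-5$.

Let $B$ be any homogeneous ideal with the same Hilbert function. Then $B_{5a-5}=xR_{5a-9}$ and $y^a\in B$, whence $B+(x)=(x,y^a)$. Therefore $B=x(B:x)+(y^a)$, and $(B:x)$ has the Hilbert function of $A$. So our map is a homeomorphism from $F$ onto the variety $F'$ of homogeneous pairs with the new Hilbert functions.

**Step 3: arbitrary $\mathfrak n$.** Let $A\supset B$ be homogeneous ideals. For every $d$ and every subspace $E$ with $B_d\subset E\subset A_d$, the sum $B+E+A_{>d}$ is an ideal. Apply this to the pairs $(R,I)$, $(I,J)$ and $(J,0)$, for $(I,J)\in F'$. Every remaining entry of $\mathfrak n$ is the colength of ideals of this form, and we prescribe the corresponding Hilbert function. The resulting variety $F''$ of homogeneous flags maps properly onto $F'$. Its fibres are products of partial flag varieties of the spaces $A_d/B_d$. They are connected, so $H^1(F'',\mathbb Q)\ne0$. Lemma 1.3 completes the proof. ∎

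## 5. Generating functions

In this section $q=[\mathbb A^1]\in\mathcal M$. The paving of [ES1] gives $\sum_n[\mathrm{Hilb}^n(0)]z^n=G$.

### 5.1 Arbitrary gaps

We count homomorphisms according to their image, a standard device in Hall algebra arguments (see [Br]). For modules killed by $\mathfrak m$, the resulting series were found by Nakajima and Yoshioka [NY, §5].

Let $X$ be a variety carrying a family $(M_t)_{t\in X}$ of $R$-modules of length $k$. Put
$$S_n(X)=\{(t,I,\varphi):I\in\mathrm{Hilb}^n(0),\ \varphi\colon I\twoheadrightarrow M_t\},\qquad S(X)=\sum_n[S_n(X)]z^n.$$
Let $\mathrm{Sub}_jX$ be the variety of pairs consisting of $t\in X$ and a submodule of $M_t$ of length $j$. Define $\mathrm{Quot}_jX$ in the same way, using quotients. Each carries its tautological family of modules of length $j$.

**Lemma 5.1.** $\displaystyle\sum_{j=0}^kS(\mathrm{Sub}_jX)=q^k\sum_{j=0}^kz^j\,S(\mathrm{Quot}_jX).$

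*Proof.* The coefficient of $z^n$ on the left is the class of the variety of triples $(t,I,\varphi)$ with $I\in\mathrm{Hilb}^n(0)$ and $\varphi\in\operatorname{Hom}(I,M_t)$, stratified by the length of the image.

Now consider the triples $(t,I,\psi)$ with $\psi\in\operatorname{Hom}(M_t,R/I)$. Suppose that the image $I'/I$ of $\psi$ has length $j$. Giving $(I,\psi)$ is the same as giving a quotient $M'$ of $M_t$ of length $j$, an ideal $I'$ of colength $n-j$, and a surjection $I'\to M'$, whose kernel is $I$. So these triples give the sum on the right.

Both varieties of triples are piecewise vector bundles over $X\times\mathrm{Hilb}^n(0)$, and it remains to compare their ranks. A resolution $0\to R^r\to R^{r+1}\to I\to0$ shows that $\dim\operatorname{Hom}(I,M_t)=k+\dim\operatorname{Ext}^1(I,M_t)$. By Serre duality,
$$\operatorname{Ext}^1(I,M_t)\cong\operatorname{Ext}^2(R/I,M_t)\cong\operatorname{Hom}(M_t,R/I)^\vee .$$
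So the ranks differ by $k$. ∎

*Proof of Theorem C.* Put $D_k=\prod_{j=1}^k(1-q^jz^j)$ and $N_X=D_kS(X)/G$. For $k=0$ we have $N_X=[X]$. For $k>0$ we have $\mathrm{Sub}_kX=\mathrm{Quot}_kX=X$, so Lemma 5.1 gives
$$N_X=\sum_{j<k}\frac{D_{k-1}}{D_j}\Big(q^kz^jN_{\mathrm{Quot}_jX}-N_{\mathrm{Sub}_jX}\Big).\tag3$$
By induction, each summand is a polynomial of degree at most $\binom k2-\binom{j+1}2+j+\binom j2=\binom k2$.

As in [BE], let $\Pi\subset\mathrm{GL}_k$ be the stabilizer of a flag of subspaces of codimensions $d_1,\dots,d_s$. Let $X$ be the variety of commuting pairs of nilpotent matrices preserving this flag. Taking preimages under $\varphi$ makes $S_n(X)$ a Zariski locally trivial $\Pi$-bundle over $\mathrm{Hilb}^{n,n+d_1,\dots,n+d_s}(0)$. The class $[\Pi]$ is invertible in $\mathcal M$, so we can take $N=N_X/[\Pi]$. ∎

**Remark 5.2.** Since $\mathrm{Quot}_jX\cong\mathrm{Sub}_{k-j}X$, induction on (3) shows that $N_X/D_k$ takes the value $q^k[X]$ at $z=q^{-2}$. The same arguments apply to point counts over $\mathbb F_q$. For consecutive colengths, $N/D_k$ then takes the value $q^k\kappa/(q-1)^k$, where $\kappa$ is the number of conjugacy classes of the unitriangular group $U_k(\mathbb F_q)$. So if the point count of $\mathrm{Hilb}^{n,\dots,n+k}(0)$ is polynomial in $q$ for all $n\le\binom k2$, then so is $\kappa$. Formulas like those of Theorem A for all $k$ would thus imply Higman's conjecture [Hi].

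### 5.2 The formulas of Theorem A

A generic one-parameter subgroup has finitely many fixed points on $Y_n(k)$. By Proposition 3.7 and Lemma 1.3, it therefore suffices to compute classes in $\mathcal M$. Put $\langle P\rangle=G^{-1}\sum_n[Y_n(P)]z^n$, and use the same notation for $\mathrm{Soc}$ and $\mathrm{Top}$. The fibres of $\mathrm{Down}(K)$ and $\mathrm{Up}(K)$ are projective spaces whose dimensions differ by one, so $[\mathrm{Down}(K)]=[Z]+q[\mathrm{Up}(K)]$. Lemma 3.4 turns this into
$$\langle(P*1)+Q\rangle-w\langle P+(1*Q)\rangle=\langle P+Q\rangle+q\langle\mathrm{Soc}(P,Q)\rangle-\langle\mathrm{Top}(P,Q)\rangle.$$
We now omit plus signs, so that $21$ means $2+1$. The decompositions (a)–(d) of §3.2 give the following relations.

| $(P,Q)$ | relation |
|---|---|
| $(\emptyset,\emptyset)$ | $(1-w)\langle1\rangle=1$ |
| $(\emptyset,1)$ | $\langle11\rangle=w\langle2\rangle$ |
| $(1,\emptyset)$ | $\langle2\rangle-w\langle11\rangle=(1+q)\langle1\rangle$ |
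| $(1,1)$ | $(1-w)\langle21\rangle=q\langle11\rangle$ |
| $(2,\emptyset)$ | $\langle3\rangle-w\langle21\rangle=(1+q)\langle2\rangle+q\langle11\rangle$ |
| $(\emptyset,11)$ | $w\langle V\rangle=\langle111\rangle+q\langle11\rangle$ |
| $(1,2)$ | $\langle22\rangle-w\langle31\rangle=q\langle21\rangle-\langle111\rangle$ |
| $(2,1)$ | $\langle31\rangle-w\langle22\rangle=q\langle21\rangle+q\langle111\rangle$ |
| $(3,\emptyset)$ | $\langle4\rangle-w\langle31\rangle=(1+q)\langle3\rangle+q\langle V\rangle+q\langle21\rangle$ |
| $(1,11)$ | $\langle211\rangle=w\langle V1\rangle$ |
| $(11,1)$ | $\langle\Lambda1\rangle-w\langle211\rangle=q(1+q)\langle111\rangle$ |
| $(\emptyset,V)$ | $w\langle1*V\rangle=\langle V1\rangle+(1+q)\langle21\rangle$ |
| $(\emptyset,21)$ | $w\langle1*(21)\rangle=\langle211\rangle+q\langle21\rangle+q\langle111\rangle$ |
| $(2,2)$ | $(1-w)\langle32\rangle=q\langle22\rangle+(q-1)\langle211\rangle$ |
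| $(3,1)$ | $\langle41\rangle-w\langle32\rangle=q\big(\langle31\rangle+\langle V1\rangle+\langle211\rangle\big)$ |
| $(4,\emptyset)$ | $\langle5\rangle-w\langle41\rangle=(1+q)\langle4\rangle+q\big(\langle1*V\rangle+\langle1*(21)\rangle+\langle31\rangle\big)$ |

Two more relations are needed. Both come from the identity
$$[\mathrm{Gr}(d,r+1)]=[\mathrm{Gr}(d-1,r)]+q^d[\mathrm{Gr}(d,r)],\tag4$$
applied to the spaces $(K/\mathfrak mK)^\vee$ and $\operatorname{soc}R/K$.

First take $Z=\mathrm{Hilb}^n(0)$. Let $g_dG$ be the series of the pairs $I\supset J\supset\mathfrak mI$ with $\dim I/J=d$. Then (4) gives $g_d=z^{d-1}g_{d-1}+w^dg_d$, so $g_3=z^3/D_3$. The decompositions of $\mathbb C^3$ into three ordered lines form a variety of class $q^3(1+q)(1+q+q^2)$. Hence
$$\langle111\rangle=F_2\,\theta w^3.$$

Next take $(P,Q)=(1,1)$ and $d=2$. The left side of (4) counts the ideals $K''$ with $K\supset K''\supset\mathfrak mK$ and $\dim K/K''=2$.

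- If $K''\not\subset J$, put $J'=J\cap K''$. As in Lemma 3.4, choosing two distinct lines in $J/J'$ gives exactly the points of $Y_n(V+1)$.
- If $K''\subset J$, choosing $K'\ne J$ strictly between $K''$ and $K$ gives exactly the points of $Y_n(2+1)$.

These choices have classes $q+q^2$ and $q$. The planes in $\operatorname{soc}R/K$ are treated dually, according to whether they contain $I/K$. We get
$$\frac{\langle V1\rangle}{q+q^2}+\frac{\langle21\rangle}q=\langle11\rangle+z\langle21\rangle+q^2\Big(\frac{z^2\langle\Lambda1\rangle}{q+q^2}+\frac{z\langle21\rangle}q\Big).$$
By the row $(1,1)$, this simplifies to $\langle V1\rangle-w^2\langle\Lambda1\rangle=q(1+q)w\langle21\rangle$.

Solving these linear equations gives $\langle2\rangle=F_2$ and
$$\langle21\rangle=F_2\,qw\sigma,\qquad\langle V\rangle=F_2(q+\theta w^2),\qquad \langle V1\rangle=F_2\,\frac{q(1+q)w^2(q\sigma+\theta w^3)}{1-w^4},$$
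$$\langle22\rangle=F_2\Big(q^2w\sigma^2-\theta w^3\,\frac{1-qw}{1-w^2}\Big),\qquad\langle31\rangle=F_2\Big(q^2w\sigma^2+\theta w^3\,\frac{q-w}{1-w^2}\Big).$$
Substitution in the remaining rows gives $\langle k\rangle=F_k$ for $k=3,4,5$. This completes the proof of Theorem A. ∎

**Example 5.3.** Theorem A reproduces the polynomials computed by hand in [Bo, §3.3], with three exceptions, for which it gives
$$\begin{aligned}
P_q(\mathrm{Hilb}^{3,4,5,6}(0))&=1+4q+10q^2+16q^3+15q^4+6q^5,\\
P_q(\mathrm{Hilb}^{5,6,7,8}(0))&=1+4q+11q^2+24q^3+41q^4+50q^5+37q^6+12q^7,\\
P_q(\mathrm{Hilb}^{1,\dots,7}(0))&=1+6q+19q^2+41q^3+63q^4+64q^5+33q^6+5q^7.
\end{aligned}$$
The last one uses $\mathrm{Hilb}^{1,\dots,7}(0)=\mathrm{Hilb}^{2,\dots,7}(0)$. At $q=1$ these give $52$, $180$ and $232$, the numbers of torus fixed points. The first and third polynomials printed in [Bo] give $48$ and $231$.
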